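\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Existence of an Almost Minimum Spanning Tree\\
with Constant Average Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartal, Filtser and Neiman proved that every weighted graph has a spanning
tree of weight at most $1+\rho$ times the minimum, with scaling distortion
$\tilde O(1/\sqrt{\epsilon})/\rho$ and hence average distortion $O(1/\rho)$.
Their proof rests on two substantial theorems: the light spanners of Chechik
and Wulff-Nilsen, and the scaling spanning trees of Abraham, Bartal and Neiman.

We give a short proof from first principles, with the same bounds. The weight
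is controlled by counting the edges of a greedy spanner that a random partition
cuts. The tree is obtained by repeatedly splitting the spanner in two, with the
smaller side paying for the detours that the split creates.
\end{abstract}

\section{Introduction}

A minimum spanning tree (MST) is the cheapest way to connect a weighted graph
$G$, but it may represent the distances of $G$ very poorly. One would like a
spanning tree $T$ that does well on both counts. Its cost is measured by its
\emph{lightness}, the ratio of its weight to that of an MST, and its effect on
a pair $u,v$ by the \emph{distortion} $d_T(u,v)/d_G(u,v)$. Shallow light trees
\cite{KRY95} combine lightness near $1$ with bounded distortion from a single
root. The cycle shows that this cannot be had for all pairs.

It can be had for most pairs. A subgraph has \emph{scaling distortion} $\gamma$
\cite{KSW04} if, for all $\epsilon\in(0,1)$ simultaneously, at most an
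$\epsilon$-fraction of the pairs have distortion above $\gamma(\epsilon)$.
Abraham, Bartal and Neiman \cite{ABN15} found a spanning tree with scaling
distortion $O(1/\sqrt\epsilon)$, and therefore with constant distortion on
average over all pairs. Bartal, Filtser and Neiman \cite{BFN16} then showed that
such a tree can be made almost as light as the MST.

\subsection{A Direct Proof of the Light Spanning Tree Theorem}

We give a new proof of the main theorem of \cite{BFN16}. Throughout, logarithms
written $\log$ are binary, and
\[
\ell(\epsilon)=\log(4/\epsilon)\cdot\bigl(\log\log(4/\epsilon)\bigr)^2 .
\]

\begin{theorem}\label{thm:main}
Let $0<\rho<1$. Every connected weighted graph has a spanning tree with
lightness at most $1+\rho$ and scaling distortion
$O\bigl(\ell(\epsilon)/(\rho\sqrt\epsilon)\bigr)=\tilde O(1/\sqrt\epsilon)/\rho$.
The average distortion of this tree is $O(1/\rho)$.
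\end{theorem}

The factor $\ell(\epsilon)$ is the same one that the proof in \cite{BFN16}
yields, and the construction is again deterministic and polynomial. The bound
$O(1/\rho)$ is optimal \cite{BFN16}. Our proof uses no result on spanners or
embeddings as a black box.

\paragraph{Outline and Techniques.}
We keep the plan of \cite{BFN16}: find a light subgraph with small scaling
distortion, and take a good spanning tree of that subgraph. Each step has one
hard part, and we replace both.

In the first step, the hard part is a subgraph of lightness $1+\delta$ with
distortion $O(\log k)/\delta$ between $k$ terminals and all other vertices. In
\cite{BFN16} it is assembled from the spanner of \cite{CW16}, a bound on Steiner
trees, a shallow light tree and a reweighting reduction. We show that one run of
the greedy algorithm does the whole job. The edges it adds to the MST lie only on
long cycles, so a partition into pieces of small radius must cut many edges. A
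random partition cuts few. Integrating these two statements over the radius
gives the weight bound.

The second step is the theorem of \cite{ABN15}. Its proof uses star
decompositions \cite{EEST05} into a central ball and many cones, and controls
the accumulated growth of the radius through a system of reset clusters. We
instead split a cluster into two parts along one narrow petal. A path from the
root into the petal is lengthened only by a $\delta$-fraction of its portion
inside the petal, and its portion outside is at least as long as that. So the
loss can be charged to \emph{either} part, and we charge it to the one with
fewer vertices. As a result $\delta$ depends only on the size of the current
cluster, nothing is ever reset, and the radius need not decrease from one level
to the next. The position of the cut comes from a single covering argument on
the line.

\subsection{Related Work}

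We know of no proof of Theorem~\ref{thm:main} other than that of \cite{BFN16}.
Bodwin \cite{Bod25} gave an alternative proof of the result of \cite{CW16}, by
counting paths in the greedy spanner. It can be substituted into \cite{BFN16},
which leaves the other ingredients in place. Both \cite{CW16} and \cite{Bod25}
treat the whole range of distortions, whereas our argument concerns only the
logarithmic range needed here. Filtser and Solomon \cite{FS16} derived the case
$K=V$ of Lemma~\ref{lem:terminal} for the greedy spanner from
\cite{CW16,BFN16}. Work on low-stretch spanning trees \cite{EEST05,AN19,Haj26}
averages over edges rather than pairs, and there the distortion must grow with
the size of the graph.

Several of our tools are borrowed. The statement of Lemma~\ref{lem:terminal},
the way Theorem~\ref{thm:spanner} is deduced from it, and the final union bound
all follow \cite{BFN16}; the terminal sets are the density nets of \cite{CDG06}.
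The greedy algorithm is from \cite{ADDJS93}, and its long-cycle property is the
weighted girth of \cite{ENS15}. The random partition and its harmonic-sum
analysis are from \cite{CKR04,FRT04}. Random partitions have been used to
construct light spanners \cite{FN18}; here they appear only in the analysis.
The sets in Lemma~\ref{lem:petal} are the petals of Abraham and Neiman
\cite{AN19} with a smaller aperture, though we do not need their halving of edge
weights. From \cite{ABN15} we take the ideas of allowing smaller detours deeper
in the recursion, and of choosing one cut that serves every $\epsilon$ by an
interval covering argument. In Lemma~\ref{lem:cut} that argument takes the form
of the usual proof of the Hardy--Littlewood maximal inequality.

\section{Preliminaries}

Let $G=(V,E,w)$ be a connected undirected graph with positive edge weights and
$n\ge2$ vertices, so that $n^2\le4\binom n2$. Its shortest-path metric is $d_G$,
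and $B(u,r)=\{v: d_G(u,v)\le r\}$. For $X\subseteq V$ we write $d_X$ for the
metric of the induced subgraph $G[X]$. A \emph{spanner} is a connected spanning
subgraph.

Fix an MST $M$ of $G$. Every edge $uv$ of $M$ has $w(uv)=d_G(u,v)$, since a
shorter $u$--$v$ path would contain a lighter edge reconnecting $M-uv$.

\paragraph{Small Balls.}
In both steps we give up on the pairs in which one vertex is among the nearest
neighbors of the other.

\begin{fact}\label{fact:small}
For any $b>0$, at most $bn$ ordered pairs $(u,v)$ satisfy
$|B(u,d_G(u,v))|\le b$.
\end{fact}

Indeed, for fixed $u$, the ball of the farthest such $v$ contains all the others.

\section{Light Spanner with Scaling Distortion}

This section carries out the first step.

\begin{theorem}\label{thm:spanner}
For every $0<\rho<1$, the graph $G$ has a spanner with lightness at most
$1+\rho$ and scaling distortion $O(\ell(\epsilon)/\rho)$.
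\end{theorem}

The work is in the following lemma, which we apply first and prove afterwards.

\begin{lemma}\label{lem:terminal}
Let $K\subseteq V$ be a set of $k\ge1$ terminals and let $0<\delta<1$. There is
a spanner containing $M$, of weight at most $(1+\delta)w(M)$, in which every
pair that includes a terminal has distortion at most $8(1+\ln k)/\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
For $i\ge1$ let $k_i=2^{2^i}$, and let $R_i(u)$ be the least $r\ge0$ with
$|B(u,r)|\ge n/k_i$. Scan the vertices in nondecreasing order of $R_i$, and put
$u$ in $K_i$ if $B(u,R_i(u))$ is disjoint from the balls of the vertices already
chosen. Then $|K_i|\le k_i$, and every $u$ is within distance $2R_i(u)$ of $K_i$.

Apply Lemma~\ref{lem:terminal} to $K_i$ with $\delta_i=\rho/(i(i+1))$. This
gives a spanner $H_i$ with distortion at most $t_i=O(2^ii^2/\rho)$ on
$K_i\times V$. Let $H=\bigcup_iH_i$. All the $H_i$ contain $M$ and
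$\sum_i\delta_i=\rho$, so $w(H)\le(1+\rho)w(M)$.

Given $\epsilon$, take the least $i$ with $k_i\ge4/\epsilon$. Then
$2^i\le2\log(4/\epsilon)$, so $t_i=O(\ell(\epsilon)/\rho)$. By
Fact~\ref{fact:small}, all but $n^2/k_i\le\epsilon\binom n2$ pairs satisfy
$R_i(u)\le d_G(u,v)$. For such a pair choose $c\in K_i$ with
$d_G(u,c)\le2d_G(u,v)$. Then
\[
d_H(u,v)\le t_i\bigl(d_G(u,c)+d_G(c,v)\bigr)\le5t_i\,d_G(u,v).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:terminal}}

Let $h=1+\ln k$ and $t=8h/\delta$. We build an auxiliary graph $J$ on $V$, in
which an edge $uv$ has weight $w'(uv)=d_G(u,v)$. Start with $J=M$. Scan the pairs
$uv$ that include a terminal in nondecreasing order of $w'$, and add $uv$ to $J$
if at that moment $d_J(u,v)>t\,w'(uv)$. Let $F$ be the set of added edges, and
from now on let $J=M\cup F$. Replacing each edge of $F$ by a shortest path of $G$
gives a spanner with the required distortion and weight at most $w(M)+w'(F)$.
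It remains to prove that $w'(F)\le\delta\,w(M)$.

The only property of the greedy rule that we need is that
\begin{equation}\label{eq:girth}
\text{every cycle of $J$ through an edge $f\in F$ has length greater than
$t\,w'(f)$.}
\end{equation}
To see it, let $f'$ be the last edge of the cycle to be added. The rest of the
cycle was present at that moment, so its length exceeds
$t\,w'(f')\ge t\,w'(f)$.

Order the terminals uniformly at random. For a radius $r\ge0$, label each vertex
by the first terminal within $J$-distance $r$ of it, or by $\bot$ if there is
none. An edge of $J$ is \emph{cut} if its endpoints have different labels. Let
$Z_r$ be the number of cut edges.

\paragraph{Many edges are cut.}
Let $F_r=\{f\in F: t\,w'(f)\ge4r\}$. We claim that $Z_r\ge|F_r|$. As $M\cup F_r$
has $n-1+|F_r|$ edges, it suffices to show that each of its cycles has a cut
edge. Suppose that a cycle $C$ has none. It contains some $f\in F_r$, and one
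endpoint of $f$ is a terminal, so the common label of its vertices is a terminal
$c$ rather than $\bot$. Every edge $uv$ of $C$ has
$w'(uv)\le d_J(u,v)\le2r$. Take a shortest-path tree of $J$ rooted at $c$. Then
$C$ is the sum modulo $2$ of the fundamental cycles of its non-tree edges, and
each of these cycles has length at most $r+2r+r$. One of them contains $f$,
contradicting \eqref{eq:girth}.

\paragraph{Few edges are cut.}
Fix an edge $uv$ of $J$. Number the terminals $c_1,\dots,c_k$ so that
$\alpha_j=\min\{d_J(c_j,u),d_J(c_j,v)\}$ is nondecreasing. Suppose that $uv$ is
cut at radius $r$, and let $c_j$ be the first terminal in the random order with
$\alpha_j\le r$. It is not within distance $r$ of both $u$ and $v$, or it would
label both. Hence $\alpha_j\le r<\alpha_j+w'(uv)$. Moreover, $c_j$ precedes
$c_1,\dots,c_{j-1}$, an event that does not depend on $r$ and has probability
$1/j$. So the set of radii at which $uv$ is cut has expected measure at most
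$\sum_{j=1}^k w'(uv)/j\le h\,w'(uv)$.

\medskip
Together, the two bounds give
\[
\frac t4\,w'(F)=\int_0^\infty|F_r|\,dr
\le\mathbb E\int_0^\infty Z_r\,dr\le h\bigl(w(M)+w'(F)\bigr).
\]
Since $t/4=2h/\delta$, we get
$w'(F)\le\frac{\delta}{2-\delta}\,w(M)\le\delta\,w(M)$. \qed

\section{Spanning Tree with Scaling Distortion}

The second step is a new proof of the following theorem of \cite{ABN15}.

\begin{theorem}\label{thm:tree}
Every connected weighted graph has a spanning tree with scaling distortion
$O(1/\sqrt\epsilon)$.
\end{theorem}

We use two lemmas, proved at the end of the section. The first supplies a family
of cuts, given by the thresholds of a Lipschitz function, all of which nearly
preserve distances from a root.

\begin{lemma}\label{lem:petal}
Let $G[X]$ be connected with $|X|\ge2$, let $x_0\in X$, and let $0<\delta<1$.
Write $D(v)=d_X(x_0,v)$ and $\Delta=\max_{v\in X}D(v)$. There is a function
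$g:X\to\mathbb R$ with $g(x_0)=0$ and $\max g=\Delta$, which is
$(4/\delta)$-Lipschitz with respect to $d_X$, such that for every
$\theta\in[0,\Delta)$ the sets $X_0=\{g\le\theta\}$ and $X_1=\{g>\theta\}$
satisfy:
\begin{enumerate}
\item[(a)] $d_{X_0}(x_0,v)=D(v)$ for all $v\in X_0$.
\item[(b)] There is an edge $yx_1$ with $y\in X_0$, $x_1\in X_1$ and
$D(y)\le\theta<D(x_1)=D(y)+w(yx_1)$, such that
\[
D(x_1)-\theta+d_{X_1}(x_1,v)\le(1+\delta)\bigl(D(v)-\theta\bigr)
\qquad\text{for all }v\in X_1 .
\]
\end{enumerate}
In particular, $G[X_0]$ and $G[X_1]$ are nonempty and connected.
\end{lemma}

The second chooses a threshold that has few points near it, at every scale.

\begin{lemma}\label{lem:cut}
Let $a_1\le\dots\le a_m$ be reals and let $I$ be a closed interval of length
$L>0$. There is $\theta\in I\setminus\{a_1,\dots,a_m\}$ with the following
property. Let $k$ be the smaller of $|\{i:a_i<\theta\}|$ and
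$|\{i:a_i>\theta\}|$. Then for every $s>0$, the number
$N=|\{i:|a_i-\theta|<sL\}|$ satisfies
\[
N^2\le2^8s^2\,m\,(k+N).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We build the tree $T$ recursively, starting from the cluster $V$ with an
arbitrary root. A single vertex is its own tree. Given a cluster $X$ with root
$x_0$ and $m\ge2$ vertices, take $g$ from Lemma~\ref{lem:petal} with
\[
\delta=\tfrac1{16}\,(m/n)^{1/4}.
\]
Choose $\theta$ by applying Lemma~\ref{lem:cut} to the $m$ values of $g$ and to
$I=[\Delta/2,\Delta]$. Since $\Delta$ is a value of $g$, we have $\theta<\Delta$.
Recurse on $X_0$ with root $x_0$ and on $X_1$ with root $x_1$, and join the two
trees by the edge $yx_1$.

\medskip\noindent\textbf{Distances from the root.}
Let $\Lambda(m)=1+(m/n)^{1/4}\in[1,2]$. We show by induction on $m$ that in
every cluster
\begin{equation}\label{eq:radius}
d_T(x_0,v)\le\Lambda(m)\,D(v)\qquad\text{for all }v\in X .
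\end{equation}
This is trivial for $m=1$. For $m\ge2$ put $\Lambda=\Lambda(m)$ and
$\Lambda_j=\Lambda(|X_j|)$. Both $\Lambda_0$ and $\Lambda_1$ lie in
$[1,\Lambda]$. The one belonging to the smaller part is at most
$(1-\delta)\Lambda$, because
\[
\Lambda(m)-\Lambda(m/2)=(1-2^{-1/4})\cdot16\delta\ge2\delta\ge\delta\Lambda .
\]
For $v\in X_0$, \eqref{eq:radius} follows from (a) and induction. For
$v\in X_1$, write $w(yx_1)=(\theta-D(y))+(D(x_1)-\theta)$, a sum of two
nonnegative terms. By induction, (a) and (b),
\[
d_T(x_0,v)\le\Lambda_0D(y)+w(yx_1)+\Lambda_1d_{X_1}(x_1,v)
\le\Lambda_0\,\theta+\Lambda_1(1+\delta)\bigl(D(v)-\theta\bigr).
\]
Here $0<D(v)-\theta\le\theta$, by (b) and $\theta\ge\Delta/2$. If
$\Lambda_1\le(1-\delta)\Lambda$, then $\Lambda_1(1+\delta)\le\Lambda$ and
\eqref{eq:radius} follows. Otherwise $\Lambda_0\le(1-\delta)\Lambda$, and the
right-hand side is at most
$\Lambda\bigl(D(v)-\delta\theta+\delta(D(v)-\theta)\bigr)\le\Lambda D(v)$.

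\medskip\noindent\textbf{Counting distorted pairs.}
Fix $t>0$, and call an ordered pair $(u,v)$ \emph{bad} if
$d_T(u,v)>t\,d_G(u,v)$. Assign a bad pair to the smallest cluster $X$ that
contains the ball $S=B(u,d_G(u,v))$. By \eqref{eq:radius} we have
$d_T(u,v)\le4\Delta$, so $d_G(u,v)<4\Delta/t$. A ball contains the shortest paths
from its center to its members, so any two vertices of $S$ are at
$d_X$-distance less than $8\Delta/t$. By the minimality of $X$, the ball $S$
meets both $X_0$ and $X_1$. Since $g$ is $(4/\delta)$-Lipschitz,
\[
S\subseteq Y_X:=\bigl\{z\in X:|g(z)-\theta|<32\Delta/(\delta t)\bigr\}.
\]
Let $k_X=\min\{|X_0|,|X_1|\}$ and $\eta=2^{29}/t^2$. Lemma~\ref{lem:cut}, with
$s=64/(\delta t)=2^{10}(n/m)^{1/4}/t$, gives
$|Y_X|^2\le\eta\sqrt{nm}\cdot\max\{k_X,|Y_X|\}$. Thus every cluster that is split
satisfies
\[
|Y_X|\le\eta n\qquad\text{or}\qquad|Y_X|^2\le\eta\,k_X\sqrt{n|X|}.
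\]
A pair assigned to a cluster of the first kind has $|S|\le\eta n$. By
Fact~\ref{fact:small} there are at most $\eta n^2$ such pairs in total.

A cluster of the second kind is assigned at most $|Y_X|^2$ pairs. Pay for them
by charging $\eta\sqrt{n|X|}$ to each of the $k_X$ vertices of its smaller part.
Between successive charges to a vertex, the size of its cluster at least halves.
So each vertex pays at most $\eta n\sum_{j\ge0}2^{-j/2}\le4\eta n$.

Altogether there are at most $5\eta n^2\le20\eta\binom n2$ bad pairs. For
$t=2^{17}/\sqrt\epsilon$ we have $\eta=\epsilon/32$, and this is less than
$\epsilon\binom n2$. The tree does not depend on $t$, so the bound holds for all
$\epsilon$ at once.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:petal}}

All shortest paths here are in $G[X]$. Let $Q$ be a shortest path from $x_0$ to
a vertex at distance $\Delta$. For $q\in Q$ and $v\in X$, let
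\[
e_q(v)=D(q)+d_X(q,v)-D(v)\ge0
\]
be the extra length of traveling from $x_0$ to $v$ by way of $q$. Define
\begin{equation}\label{eq:g}
g(v)=\max_{q\in Q}\bigl\{D(q)-(1+1/\delta)\,e_q(v)\bigr\}
=D(v)-\min_{q\in Q}\bigl\{d_X(q,v)+e_q(v)/\delta\bigr\}.
\end{equation}
Each $e_q$ is $2$-Lipschitz, so the first expression shows that $g$ is
$(4/\delta)$-Lipschitz. The second shows that $g\le D$, with equality on $Q$.
Hence $g(x_0)=0$ and $\max g=\Delta$. Also, $Q$ consists of a nonempty initial
segment in $X_0$ followed by a nonempty final segment in $X_1$. Let $yx_1$ be the
edge between them; then $D(y)\le\theta<D(x_1)=D(y)+w(yx_1)$.

For (a), let $u$ lie on a shortest path from $x_0$ to $v\in X_0$. Then
$D(v)=D(u)+d_X(u,v)$, so the triangle inequality gives $e_q(u)\ge e_q(v)$ for
every $q$. Thus $g(u)\le g(v)$, and the whole path lies in $X_0$.

For (b), let $v\in X_1$ and let $q$ attain the maximum in \eqref{eq:g}. If $u$
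lies on a shortest path from $q$ to $v$, then $d_X(q,v)=d_X(q,u)+d_X(u,v)$, so
the triangle inequality gives $e_q(u)\le e_q(v)$. Thus $g(u)\ge g(v)$, and this
path lies in $X_1$. In particular $q\in X_1$, so the part of $Q$ from $x_1$ to
$q$ lies in $X_1$ as well. Concatenating the two paths,
\[
D(x_1)+d_{X_1}(x_1,v)\le D(q)+d_X(q,v)=D(v)+e_q(v).
\]
Finally, \eqref{eq:g} gives
$e_q(v)\le\delta(D(v)-g(v))<\delta(D(v)-\theta)$. \qed

\subsection{Proof of Lemma~\ref{lem:cut}}

For each $i$ place a mass $1/\sqrt{\min\{i,m+1-i\}}$ at $a_i$. The resulting
measure $\mu$ has total mass $W\le2\sum_{i=1}^mi^{-1/2}\le4\sqrt m$. Call a
bounded open interval $U$ \emph{heavy} if $\mu(U)>2W|U|/L$, where $|U|$ is its
length.

The heavy intervals do not cover $I$. If they did, compactness would give a
minimal finite subcover. No three of its intervals share a point, since one of
the three would lie in the union of the other two. Summing over the subcover
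would then give $2W\ge\sum\mu(U)>2W\sum|U|/L\ge2W$.

Choose $\theta\in I$ that lies in no heavy interval. It differs from every $a_i$,
because short intervals around $a_i$ are heavy. Let $U=(\theta-sL,\theta+sL)$, and
assume $N\ge1$, as otherwise there is nothing to prove. If $a_i\in U$, then each
of $a_1,\dots,a_i$ is below $\theta$ or in $U$, and each of $a_i,\dots,a_m$ is
above $\theta$ or in $U$. Hence $\min\{i,m+1-i\}\le k+N$, and
\[
\frac N{\sqrt{k+N}}\le\mu(U)\le4sW\le16s\sqrt m .
\]
Squaring proves the lemma. \qed

\section{The Light Tree and Its Average Distortion}

It remains to combine the two steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H$ from Theorem~\ref{thm:spanner}, and apply Theorem~\ref{thm:tree} to $H$
to obtain $T$. Then $w(T)\le w(H)\le(1+\rho)w(M)$. Use both theorems with
$\epsilon/2$ in place of $\epsilon$. All but an $\epsilon$-fraction of the pairs
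obey both bounds, and for these
\[
\frac{d_T(u,v)}{d_G(u,v)}=\frac{d_T(u,v)}{d_H(u,v)}\cdot\frac{d_H(u,v)}{d_G(u,v)}
\le\gamma(\epsilon):=\frac{C\,\ell(\epsilon)}{\rho\sqrt\epsilon},
\]
where $C$ is an absolute constant.

Let $P=\binom n2$. The $j$-th largest distortion is at most $\gamma(\epsilon)$ for
every $\epsilon\in\bigl(\frac{j-1}P,\frac jP\bigr)$. So the average distortion is
at most $\int_0^1\gamma(\epsilon)\,d\epsilon=O(1/\rho)$.
\end{proof}

\begin{remark}
The construction is deterministic, and takes polynomially many arithmetic
operations, comparisons and square roots. The random order in
Lemma~\ref{lem:terminal} is used only in the analysis. The union in
Theorem~\ref{thm:spanner} can stop at the first $i$ with $k_i\ge n$, since then
$K_i=V$. The recursion in Theorem~\ref{thm:tree} makes $n-1$ splits. In
Lemma~\ref{lem:cut}, let $\mu_{ij}$ be the total mass placed for the indices
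$i,\dots,j$. A point $\theta$ lies in a heavy interval exactly when
$\max\{a_j,\theta\}-\min\{a_i,\theta\}<L\mu_{ij}/(2W)$ for some $i\le j$. So
$\theta$ only has to avoid $O(m^2)$ explicit open intervals.
\end{remark}

\end{document}
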